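\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\vart}{Var_{total}}
\DeclareMathOperator{\varhk}{Var_{HK}}
\DeclareMathOperator{\varhkn}{Var_{HK\mathbf{0}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bnull}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Ain}{A_{\mathrm{in}}}
\newcommand{\Aout}{A_{\mathrm{out}}}

\title[Riemann sums and the Koksma--Hlawka inequality]{Riemann sums, finite grids, and a short proof of the general Koksma--Hlawka inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Koksma--Hlawka inequality for arbitrary normalized Borel measures and arbitrary, possibly discontinuous, integrands of bounded Hardy--Krause variation. The sampling points cut the unit cube into finitely many cells, and moving the mass of each cell to any one of its points does not increase the star-discrepancy. This reduces the inequality to a telescoping identity on a finite grid, with no decomposition or approximation of the integrand. The same identity also yields short proofs of the Jordan decomposition for functions of bounded Hardy--Krause variation, and of the correspondence between such functions and signed measures, both due to Aistleitner and Dick.
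\end{abstract}

\maketitle

\section{Introduction} \label{secintro}

Let $\mu$ be a normalized Borel measure on $[0,1]^d$, and let $\bx_1,\dots,\bx_N \in [0,1]^d$. The \emph{star-discrepancy} of these points with respect to $\mu$ is the number
\begin{equation} \label{disc}
D_N^*(\bx_1,\dots,\bx_N;\mu) = \sup_{\ba \in [0,1]^d} \left| \frac{1}{N} \sum_{n=1}^N \mathds{1}_{[\bnull,\ba]}(\bx_n) - \mu([\bnull,\ba]) \right|.
\end{equation}
Inequalities between vectors are understood coordinatewise, $[\ba,\bb]$ is the closed box of all $\bx$ with $\ba \leq \bx \leq \bb$, and $\bnull=(0,\dots,0)$, $\bone=(1,\dots,1)$. We denote the unit mass at $\bx$ by $\delta_{\bx}$. All functions are real-valued.

The \emph{Koksma--Hlawka inequality} bounds the error of Quasi-Monte Carlo integration by the product of the discrepancy of the sampling points and the variation of the integrand. The relevant variation is the Hardy--Krause variation anchored at $\bone$, written $\varhk$ and called \emph{HK-variation}. Its definition is recalled in Section~\ref{secdef}. For the Lebesgue measure the inequality is due to Koksma~\cite{koksma} when $d=1$ and to Hlawka~\cite{hlawka} in general. The main purpose of this paper is a new proof of the following version, which is due to G\"otz~\cite{gotz} and to Aistleitner and Dick~\cite[Theorem~1]{ad}.

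\begin{theorem} \label{thkh}
For every normalized Borel measure $\mu$ on $[0,1]^d$, all points $\bx_1,\dots,\bx_N \in [0,1]^d$, and every Borel measurable function $f$ on $[0,1]^d$ of bounded HK-variation,
$$
\left| \frac{1}{N} \sum_{n=1}^N f(\bx_n) - \int_{[0,1]^d} f \,d\mu \right| \leq (\varhk f)\, D_N^*(\bx_1,\dots,\bx_N;\mu).
$$
\end{theorem}

If $f(\bx)=\nu([\bx,\bone])$ for a finite signed measure $\nu$, then the integration error is at most the total variation of $\nu$ times the discrepancy, by Fubini's theorem; see for example~\cite[Theorem~C.1.4]{bl} and~\cite[Section~7]{ull}. This short argument does not give Theorem~\ref{thkh}. One still has to construct $\nu$ and compute its total variation, and such a measure exists only if $f$ is left-continuous. Nor can $f$ simply be altered at its discontinuities, since these may carry sampling points or mass of $\mu$.

We know of three earlier proofs of the full statement. G\"otz adapts the classical proof by multidimensional Abel summation.\footnote{For the proofs in~\cite{gotz} and~\cite{ps} we rely on the accounts in~\cite{ad} and~\cite{apst}, respectively. The paper~\cite{ad} also discusses earlier work of Chelson on measures with a density.} Aistleitner and Dick, whose aim was a simpler argument, construct $\nu$ for left-continuous $f$, starting from a decomposition theorem of Leonov~\cite{leon}. They then pass to general $f$ by means of step functions, the strong law of large numbers and the multidimensional Glivenko--Cantelli theorem. Aistleitner, Pausinger, Svane and Tichy~\cite[Section~4]{apst} use Leonov's theorem to approximate $f$ uniformly by step functions. They deduce that the HK-variation coincides with a variation introduced by Pausinger and Svane~\cite{ps}, to which a general inequality from~\cite{ps} applies.

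Our proof needs no information on the structure or the discontinuities of $f$. It uses one finite partition of the cube, which depends only on the sampling points and is never refined. Let $T_i$ be the set consisting of $0$, $1$ and the $i$-th coordinates of $\bx_1,\dots,\bx_N$. Split the $i$-th copy of $[0,1]$ into the single points of $T_i$ and the open intervals between consecutive points of $T_i$. The Cartesian products of these pieces will be called \emph{cells}. They form a finite partition $\mathcal{C}$ of $[0,1]^d$ into non-empty Borel sets. We show that the Koksma--Hlawka bound holds for \emph{every Riemann sum} over this partition.

\begin{proposition} \label{propr}
Let $\mu$ and $\bx_1,\dots,\bx_N$ be as in Theorem~\ref{thkh}, and let $f$ have bounded HK-variation. Choose an arbitrary point $\by_C$ in each cell $C \in \mathcal{C}$. Then
$$
\left| \frac{1}{N} \sum_{n=1}^N f(\bx_n) - \sum_{C \in \mathcal{C}} \mu(C) f(\by_C) \right| \leq (\varhk f)\, D_N^*(\bx_1,\dots,\bx_N;\mu).
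$$
\end{proposition}

Theorem~\ref{thkh} follows because the integral lies between the infimum and the supremum of these sums. The Riemann sums need not be close to the integral.

The ingredients have predecessors. The telescoping identity in Lemma~\ref{lemgrid} below is the elementary form of the Abel summation in~\cite{hlawka,zar}; compare~\cite[Proposition~6]{owen}. Estimating the error for a linear combination of indicator functions term by term is the starting point of Harman~\cite{har} and of~\cite{ps}. That the star-discrepancy is determined by open and closed boxes on the grid spanned by the points goes back to Niederreiter~\cite{nied}; see also~\cite{dgw}. Cells of the above shape occur in~\cite{apst}, where they are adapted to $f$ and refined indefinitely. A comparison with a finitely supported measure, obtained there by random sampling, occurs in the last step of the proof of~\cite[Theorem~1]{ad}. What we have not found in the literature is Proposition~\ref{propr}, and the resulting reduction of Theorem~\ref{thkh} to finitely supported measures without any error term.

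The proof in~\cite{ad} rests on two structure theorems, which are of independent interest. We do not need them for Theorem~\ref{thkh}, but Lemma~\ref{lemgrid} gives short proofs of them as well. They involve the Hardy--Krause variation anchored at $\bnull$, written $\varhkn$, and completely monotone functions; both are defined in Section~\ref{secdef}.

\begin{theorem}[{\cite[Theorem~2]{ad}}] \label{thjordan}
Every function $f$ on $[0,1]^d$ of bounded HK-variation can be written in exactly one way as $f=f(\bnull)+f^+-f^-$, where $f^+$ and $f^-$ are completely monotone, vanish at $\bnull$, and satisfy
$$
\varhkn f = \varhkn f^+ + \varhkn f^-.
$$
\end{theorem}

In the next theorem, \emph{right-continuous} means right-continuous in each variable separately. For a finite signed measure $\nu$ we write $\nu=\nu^+-\nu^-$ for its Jordan decomposition, and $\vart \nu = \nu^+([0,1]^d)+\nu^-([0,1]^d)$.

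\begin{theorem}[{\cite[Theorem~3]{ad}}] \label{thcorr}
The relation
\begin{equation} \label{corr1}
f(\bx) = \nu([\bnull,\bx]), \qquad \bx \in [0,1]^d,
\end{equation}
is a one-to-one correspondence between the right-continuous functions $f$ of bounded HK-variation and the finite signed Borel measures $\nu$ on $[0,1]^d$. If $f$ and $\nu$ correspond to each other, then
\begin{equation} \label{corr2}
\vart \nu = \varhkn f + |f(\bnull)|,
\end{equation}
and the functions from Theorem~\ref{thjordan} are given by
\begin{equation} \label{corr3}
f^{\pm}(\bx) = \nu^{\pm}([\bnull,\bx] \setminus \{\bnull\}), \qquad \bx \in [0,1]^d.
\end{equation}
\end{theorem}

For these two theorems we follow Jordan's one-dimensional method and define $f^\pm$ as the positive and negative variations of $f$. This possibility is mentioned, but not pursued, in~\cite{ad}. It makes Leonov's theorem unnecessary. We also avoid the separate proof that $f^\pm$ are right-continuous.

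The paper is organized as follows. Section~\ref{secdef} contains the definitions and the telescoping identity. Section~\ref{seckh} contains the proofs of Proposition~\ref{propr} and Theorem~\ref{thkh}. Theorems~\ref{thjordan} and~\ref{thcorr} are proved in Section~\ref{secbv}, which is independent of Section~\ref{seckh}.

\section{Definitions and elementary facts} \label{secdef}

Let $[\ba,\bb] \subset [0,1]^d$ be a box with $\ba \neq \bb$, and put $u=\{i:~a_i<b_i\}$. The \emph{quasi-volume} of this $|u|$-dimensional box with respect to a function $f$ is
$$
\Delta(f;[\ba,\bb]) = \sum_{v \subset u} (-1)^{|v|} f(\ba_v:\bb),
$$
where $\ba_v:\bb$ has the coordinates $a_i$ for $i \in v$ and $b_i$ for $i \notin v$. A function is \emph{completely monotone} if all its quasi-volumes, in all dimensions $1,\dots,d$, are non-negative.

A \emph{grid} is a product $\Gamma=\Gamma_1 \times \dots \times \Gamma_d$ of finite sets with $\{0,1\} \subset \Gamma_i \subset [0,1]$. Every finite subset of the cube is contained in a grid. A grid divides each face of the cube into boxes of the same dimension as the face. The \emph{Vitali variation} of $f$ on the face is the supremum, over all grids, of the sum of $|\Delta(f;B)|$ over these boxes $B$. The quantity $\varhk f$ is the sum of the Vitali variations on the $2^d-1$ faces of positive dimension which contain $\bone$, the cube itself included. Using the faces which contain $\bnull$ instead gives $\varhkn f$.

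For $\by \in \Gamma$, let $\by^{\uparrow}$ be obtained by replacing each coordinate $y_i<1$ by its successor in $\Gamma_i$. Let $\by^{\downarrow}$ be obtained by replacing each coordinate $y_i>0$ by its predecessor.

\begin{lemma} \label{lemgrid}
For every function $f$ and every grid $\Gamma$ there are unique real numbers $c(\by)=c_\Gamma(f;\by)$ and $m(\by)=m_\Gamma(f;\by)$, $\by \in \Gamma$, such that
\begin{equation} \label{expand}
f(\bx) = \sum_{\by \in \Gamma} c(\by) \mathds{1}_{[\bnull,\by]}(\bx) = \sum_{\by \in \Gamma} m(\by) \mathds{1}_{[\by,\bone]}(\bx) \qquad \text{for all } \bx \in \Gamma.
\end{equation}
We have $c(\bone)=f(\bone)$, $m(\bnull)=f(\bnull)$ and $m(\by)=\Delta(f;[\by^{\downarrow},\by])$ for $\by \neq \bnull$. Moreover,
\begin{equation} \label{var}
\varhk f = \sup_\Gamma \sum_{\by \in \Gamma \setminus \{\bone\}} |c_\Gamma(f;\by)|, \qquad \varhkn f = \sup_\Gamma \sum_{\by \in \Gamma \setminus \{\bnull\}} |m_\Gamma(f;\by)|.
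\end{equation}
\end{lemma}

\begin{proof}
For $d=1$, the system $f(x)=\sum_{y \geq x} c(y)$ is equivalent to $c(1)=f(1)$ and $c(y)=f(y)-f(y^{\uparrow})$ for $y<1$. For general $d$, summation over $\by \geq \bx$ is the composition of $d$ such summations, one in each variable. Its inverse is therefore the composition of the $d$ difference operations. This gives $c(\bone)=f(\bone)$ and $c(\by)=\pm \Delta(f;[\by,\by^{\uparrow}])$ for $\by \neq \bone$.

The boxes $[\by,\by^{\uparrow}]$, $\by \neq \bone$, are exactly the boxes into which $\Gamma$ divides the faces containing $\bone$. Hence the first sum in~\eqref{var} consists of one Vitali sum for each of these faces, and is at most $\varhk f$. Vitali sums do not decrease under refinement, and finitely many grids have a common refinement, so the supremum equals $\varhk f$. The numbers $m(\by)$ are treated in the same way, with the differences $f(y)-f(y^{\downarrow})$.
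\end{proof}

\section{Riemann sums and discrepancy: a proof of Theorem~\ref{thkh}} \label{seckh}

\begin{proof}[Proof of Proposition~\ref{propr}]
Write $D=D_N^*(\bx_1,\dots,\bx_N;\mu)$, and consider the two normalized measures
$$
P = \frac{1}{N} \sum_{n=1}^N \delta_{\bx_n}, \qquad Q = \sum_{C \in \mathcal{C}} \mu(C)\, \delta_{\by_C}.
$$
We first show that
\begin{equation} \label{key}
|P(A)-Q(A)| \leq D \qquad \text{for every box } A=[\bnull,\ba].
\end{equation}
Define boxes $\Ain \subset A \subset \Aout$ as follows. If $a_i \in T_i$, both have $[0,a_i]$ as their $i$-th side. If $a_i$ lies strictly between consecutive points $s<t$ of $T_i$, their $i$-th sides are $[0,s]$ and $[0,t)$, respectively. Both boxes are unions of cells, so $Q$ and $\mu$ agree on them. Both contain the same points $\bx_n$ as $A$ does. Finally, $P$ and $\mu$ differ by at most $D$ on each of them, since $\Ain$ is one of the boxes in~\eqref{disc} and $\Aout$ is an increasing union of such boxes. Therefore
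$$
P(A)-D \leq \mu(\Ain) = Q(\Ain) \leq Q(A) \leq Q(\Aout) = \mu(\Aout) \leq P(A)+D,
$$
which is~\eqref{key}.

Now take a grid $\Gamma$ containing all the points $\bx_n$ and $\by_C$. Both $P$ and $Q$ are supported on $\Gamma$, so the first expansion in~\eqref{expand} gives
$$
\frac{1}{N} \sum_{n=1}^N f(\bx_n) - \sum_{C \in \mathcal{C}} \mu(C) f(\by_C) = \sum_{\by \in \Gamma} c(\by) \big( P([\bnull,\by]) - Q([\bnull,\by]) \big).
$$
The term with $\by=\bone$ is zero. By~\eqref{key} and~\eqref{var}, the sum of the other terms has absolute value at most $D \varhk f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thkh}]
Lemma~\ref{lemgrid}, applied to a grid containing $\bx$, shows that $|f(\bx)-f(\bone)| \leq \varhk f$. Thus $f$ is bounded, and
$$
\sum_{C \in \mathcal{C}} \mu(C) \inf_C f \leq \int_{[0,1]^d} f \,d\mu \leq \sum_{C \in \mathcal{C}} \mu(C) \sup_C f.
$$
The outer terms are the infimum and the supremum of $\sum_C \mu(C) f(\by_C)$ over all choices of the points $\by_C \in C$. By Proposition~\ref{propr}, both lie within $D \varhk f$ of $\frac{1}{N}\sum_{n=1}^N f(\bx_n)$. Hence so does the integral.
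\end{proof}

Measurability of $f$ was used only to write down the integral; by~\cite[Theorem~3.1]{apst} it is in fact automatic. Concerning $P$ we used only that it has total mass one and is supported on the points $\bx_n$. The same proof therefore covers quadrature rules with arbitrary real weights of sum one, if these weights are also used in~\eqref{disc}.

\section{Jordan decompositions and signed measures: proof of Theorems~\ref{thjordan} and~\ref{thcorr}} \label{secbv}

The hypotheses of the two theorems concern $\varhk$, while their conclusions concern $\varhkn$. We therefore start by reproving~\cite[Lemma~2]{ad}.

\begin{lemma} \label{lemanchor}
For every $f$ we have $\varhk f \leq (2^d-1) \varhkn f$ and $\varhkn f \leq (2^d-1) \varhk f$.
\end{lemma}

\begin{proof}
For $\bx,\by$ in a grid $\Gamma$ we have
$$
\mathds{1}_{[\by,\bone]}(\bx) = \prod_{i:\,y_i>0} \Big(1-\mathds{1}_{[0,y_i^{\downarrow}]}(x_i)\Big).
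$$
Multiplied out, this is the constant $1=\mathds{1}_{[\bnull,\bone]}(\bx)$ plus at most $2^d-1$ terms $\pm\mathds{1}_{[\bnull,\bz]}(\bx)$ with $\bz \in \Gamma$. For $\by=\bnull$ only the constant occurs. Insert this into the second expansion in~\eqref{expand}. By uniqueness of the first expansion, $\sum_{\bz \neq \bone} |c(\bz)| \leq (2^d-1) \sum_{\by \neq \bnull} |m(\by)|$. Now~\eqref{var} gives the first inequality, and the reflection $\bx \mapsto \bone-\bx$ gives the second.
\end{proof}

We record some simple consequences of the definitions. If $h$ is completely monotone, then $m_\Gamma(h;\by) \geq 0$ for $\by \neq \bnull$, and Lemma~\ref{lemgrid} gives
\begin{equation} \label{cm}
\varhkn h = h(\bone)-h(\bnull).
\end{equation}
Next, let $h(\bx)=\rho([\bnull,\bx])$ for a finite signed measure $\rho$. By inclusion--exclusion, $\Delta(h;[\ba,\bb])$ is the $\rho$-measure of the box whose $i$-th side is $(a_i,b_i]$ if $a_i<b_i$, and $[0,b_i]$ if $a_i=b_i$. In particular, $h$ is completely monotone if $\rho \geq 0$. Furthermore,
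\begin{equation} \label{mass}
m_\Gamma(h;\by) = \rho(R_\Gamma(\by)), \qquad \by \in \Gamma,
\end{equation}
where the box $R_\Gamma(\by)$ has $i$-th side $(y_i^{\downarrow},y_i]$ if $y_i>0$, and $\{0\}$ if $y_i=0$. For $\bx \in \Gamma$, the boxes $R_\Gamma(\by)$ with $\by \leq \bx$ form a partition of $[\bnull,\bx]$.

Finally, let $f$ be arbitrary and let $\Gamma \subset \Gamma'$ be grids. For $\rho=\sum_{\bz \in \Gamma'} m_{\Gamma'}(f;\bz)\delta_{\bz}$, the function $h$ agrees with $f$ on $\Gamma$. So~\eqref{mass} yields
\begin{equation} \label{refine}
m_\Gamma(f;\by) = \sum_{\bz \in \Gamma' \cap R_\Gamma(\by)} m_{\Gamma'}(f;\bz), \qquad \by \in \Gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thjordan}]
We may assume that $f(\bnull)=0$. Put $V=\varhkn f$, which is finite by Lemma~\ref{lemanchor}. Write $t^{\pm}=\max(\pm t,0)$ for real $t$, and set
$$
F_\Gamma^{\pm}(\bx) = \sum_{\by \in \Gamma,~\by \leq \bx} m_\Gamma(f;\by)^{\pm}, \qquad \bx \in [0,1]^d.
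$$
These functions are distribution functions of measures, and hence completely monotone. They vanish at $\bnull$, are bounded by $V$, and satisfy $F_\Gamma^+-F_\Gamma^-=f$ on $\Gamma$. By~\eqref{refine} and the subadditivity of $t \mapsto t^\pm$, we have $F_\Gamma^\pm(\bx) \leq F_{\Gamma'}^\pm(\bx)$ whenever $\bx \in \Gamma \subset \Gamma'$. Thus the limits
$$
f^\pm(\bx) = \lim_\Gamma F_\Gamma^\pm(\bx)
$$
exist along the set of grids, directed by inclusion. The functions $f^\pm$ are completely monotone, vanish at $\bnull$, and satisfy $f=f^+-f^-$. By~\eqref{var} we have $f^+(\bone)+f^-(\bone)=V$. In view of~\eqref{cm}, this proves existence.

By~\eqref{cm} again, uniqueness is contained in the following statement.
\begin{itemize}
\item[$(*)$] If $g^+,g^-$ are completely monotone and vanish at $\bnull$, if $g^+-g^-=f-f(\bnull)$, and if $g^+(\bone)+g^-(\bone) \leq V$, then $g^\pm=f^\pm$.
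\end{itemize}
To prove it, note that the numbers $m_\Gamma(g^+;\by)$ and $m_\Gamma(g^-;\by)$ are non-negative and have difference $m_\Gamma(f;\by)$. Hence $m_\Gamma(g^\pm;\by)-m_\Gamma(f;\by)^\pm \geq 0$. Summing over $\by \leq \bx$, and over all $\by$, we obtain
$$
0 \leq g^\pm(\bx)-F_\Gamma^\pm(\bx) \leq g^\pm(\bone)-F_\Gamma^\pm(\bone), \qquad \bx \in \Gamma.
$$
The sum of the two right-hand sides tends to $g^+(\bone)+g^-(\bone)-V \leq 0$. Thus both tend to zero, and $g^\pm=f^\pm$.
\end{proof}

For Theorem~\ref{thcorr} we need the textbook construction of a measure from a distribution function, as does~\cite{ad}. Write $\wedge$ for the coordinatewise minimum. We use the construction in the following form: \emph{if $F:[0,1]^d \to [0,\infty)$ is completely monotone, and $F(\bx^{(k)}) \to F(\bx)$ whenever $\bx^{(k)}$ decreases to $\bx$, then $F(\bx)=\alpha([\bnull,\bx])$ for a finite Borel measure $\alpha$ on $[0,1]^d$.} This is~\cite[Theorem~12.5]{bill}, applied to the function on $\mathbb{R}^d$ which equals $F(\bx \wedge \bone)$ for $\bx \geq \bnull$ and vanishes elsewhere.

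\begin{proof}[Proof of Theorem~\ref{thcorr}]
Let $\nu$ be a finite signed measure, and define $f$ by~\eqref{corr1}. Then $f$ is right-continuous, by the continuity of measures. By~\eqref{mass} and~\eqref{var} we have $\varhkn f \leq \vart \nu$, so $f$ has bounded HK-variation by Lemma~\ref{lemanchor}. Moreover, $f$ determines $\nu$, since the boxes $[\bnull,\bx]$ form a $\pi$-system which contains the cube and generates the Borel sets. It remains to construct, for a given right-continuous $f$ of bounded HK-variation, a finite signed measure satisfying~\eqref{corr1}--\eqref{corr3}.

Let $V=\varhkn f$, let $f^\pm$ be as in Theorem~\ref{thjordan}, and define
$$
F^\pm(\bx) = \inf_{\bt \in (0,\infty)^d} f^\pm\big((\bx+\bt) \wedge \bone\big).
$$
Since $f^\pm$ are non-decreasing in each variable, the infimum equals the limit as $\bt \to \bnull$. It also equals the iterated limit $\lim_{t_1 \downarrow 0} \cdots \lim_{t_d \downarrow 0}$. By the first description, $F^\pm$ are pointwise limits of completely monotone functions, and hence completely monotone. By the second description and the right-continuity of $f$ in each variable,
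$$
F^+(\bx)-F^-(\bx) = \lim_{t_1 \downarrow 0} \cdots \lim_{t_d \downarrow 0} f\big((\bx+\bt) \wedge \bone\big) - f(\bnull) = f(\bx)-f(\bnull).
$$
If $\bx \leq \bz < \bx+\bt$, then $F^\pm(\bx) \leq F^\pm(\bz) \leq f^\pm((\bx+\bt) \wedge \bone)$, so $F^\pm$ are continuous along decreasing sequences. Consequently $F^\pm$ are the distribution functions of Borel measures $\alpha^\pm$, whose total masses are $F^\pm(\bone)=f^\pm(\bone)$. The signed measure $\sigma=\alpha^+-\alpha^-$ satisfies
$$
\sigma([\bnull,\bx]) = f(\bx)-f(\bnull), \qquad \sigma(\{\bnull\})=0, \qquad \vart \sigma \leq f^+(\bone)+f^-(\bone) = V.
$$
Let $\sigma=\sigma^+-\sigma^-$ be its Jordan decomposition. The functions $g^\pm(\bx)=\sigma^\pm([\bnull,\bx])$ satisfy all the assumptions of $(*)$. Hence $\sigma^\pm([\bnull,\bx])=f^\pm(\bx)$, and in particular $\vart \sigma=V$. Now put $\nu=\sigma+f(\bnull)\delta_{\bnull}$. Since $\sigma$ has no mass at $\bnull$, we have $\nu^\pm=\sigma^\pm+\max(\pm f(\bnull),0)\,\delta_{\bnull}$, and~\eqref{corr1}--\eqref{corr3} follow.
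\end{proof}

\end{document}
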